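\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\height}{ht}
\newcommand{\C}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}

\title{Enochs' conjecture over commutative Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

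\begin{abstract}
Assuming that there is no uncountable measurable cardinal, we show that Enochs' conjecture fails over every commutative Noetherian ring which is not a finite product of Dedekind domains and Artinian principal ideal rings.
Over the remaining rings we prove the conjecture in ZFC for all classes closed under extensions and for all classes closed under products.
Over a complete discrete valuation ring we prove it for all classes.
Thus, under $V=L$, a complete Noetherian local ring satisfies the conjecture exactly when it is a principal ideal ring.
We also prove the conjecture in ZFC for resolving classes over regular rings.
\end{abstract}

\section{Introduction}

Rings are commutative with identity unless stated otherwise, and classes of modules are closed under isomorphism.
Let $\C\subseteq\Mod_R$.
A map $p:X\to M$ with $X\in\C$ is a \emph{$\C$-precover} if $\Hom_R(Y,p)$ is surjective for all $Y\in\C$.
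It is a \emph{$\C$-cover} if, in addition, $pu=p$ forces $u\in\End_R(X)$ to be an automorphism.
The class $\C$ is \emph{covering} if each module has a $\C$-cover.

The usual source of covers is Enochs' theorem that precovers can be refined to covers when $\C$ is closed under filtered colimits \cite{Enochs81}.
He asked whether this closure property is necessary; see \cite[\S~5.4]{GT}.
\par\medskip\noindent
\textbf{Conjecture} (for a ring $R$). \emph{If $\C\subseteq\Mod_R$ is covering, then $\C$ is closed under filtered colimits.}
\par\medskip

Angeleri H\"ugel--\v Saroch--Trlifaj verified this for the left class of a cotorsion pair whose right class is closed under filtered colimits \cite[Theorem~5.2]{AHT}.
Bazzoni--\v Saroch treated the classes $\operatorname{Filt}(\mathcal S)$, in ZFC when the modules in $\mathcal S$ are $<\aleph_n$-presented, and under $V=L$ for any set $\mathcal S$ \cite{BS}.
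Zhang then found a counterexample, assuming that there is no uncountable measurable cardinal \cite{Zhang}.
Its ring is built from infinite row-finite matrices, and is neither commutative nor Noetherian.

We study for which commutative Noetherian rings the conjecture is true.
A \emph{ZPI ring} is a finite product of Dedekind domains and Artinian principal ideal rings.
\par\medskip\noindent
\textbf{Theorem A} (see Theorems~\ref{thm:construction} and~\ref{thm:zpi}). \emph{Let $R$ be a Noetherian ring.}
\begin{enumerate}
\item \emph{If $R$ is not ZPI and there is no uncountable measurable cardinal, then $\Mod_R$ has a covering class which is closed under products but not under colimits of countable chains.}
\item \emph{If $R$ is ZPI, then every covering class closed under extensions, or under countable products, is closed under filtered colimits.}
\item \emph{If $R$ is ZPI and a finite product of complete local rings, then every covering class is closed under filtered colimits.}
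\end{enumerate}
Parts (2) and (3) are theorems of ZFC, and the classes in them need not be generated by a set.
In particular, the conjecture holds for every cotorsion pair of abelian groups, and for every class of modules over $k[[x]]$ or the $p$-adic integers.
By Scott's theorem \cite{Scott}, the set-theoretic hypothesis in (1) holds in the constructible universe.
\par\medskip\noindent
\textbf{Corollary.} \emph{Assume $V=L$. A Noetherian ring satisfies the conjecture for classes closed under products if and only if it is ZPI. A complete Noetherian local ring satisfies the full conjecture if and only if it is a principal ideal ring.}
\par\medskip

So under $V=L$ the conjecture fails over $k[x,y]$ and $\mathbb Z[x]$.
Over these rings it nevertheless holds for \emph{resolving} classes, that is, classes which contain the projective modules and are closed under extensions and kernels of epimorphisms.
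\par\medskip\noindent
\textbf{Theorem B} (see Theorem~\ref{thm:regular}). \emph{In ZFC, every resolving covering class over a regular Noetherian ring is defined by lower bounds on depth, and is closed under filtered colimits.}
\par\medskip

The classes defined by such bounds occur in the work of Herbera--Hrbek--Le Gros on Tor-pairs \cite{HHL} and, for Dedekind domains, in that of Eklof--Trlifaj \cite{ET}.
Theorem B says that there are no further resolving covering classes.

The proof of Theorem A(1) takes from \cite{Zhang} the idea of building a cover as a universal extension by $K^I$, where maps $K^I\to K$ are controlled by finitely many coordinates.
We obtain such control, up to maps with semisimple image, for modules modelled on the rank one Kronecker modules (see \cite{Ringel}).
Working with pure extensions makes the error terms vanish.
The main tool for product-closed classes in Theorem A(2) is Proposition~\ref{prop:cokernel}, which constrains the kernel of a cover for an arbitrary covering class.

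We do not remove the set-theoretic hypothesis from Theorem A(1).
Even under $V=L$, our results leave the full conjecture undecided for Dedekind domains other than fields and complete discrete valuation rings, and for ZPI rings with such a factor.
\begin{question}
Under $V=L$, is every covering class of abelian groups closed under filtered colimits?
\end{question}

\section{Notation and preliminaries}

\paragraph{Modules and purity.}
We write $M^I$ for a direct power, $M^{(I)}$ for a direct sum of copies of $M$, and $\Add M$ for the class of summands of such sums.
Pushout and pullback of an extension class $\eta$ are written $f_*\eta$ and $g^*\eta$.
A class in $\Ext^1_R(N,K^I)$ vanishes if its pushouts along all projections $\pi_i:K^I\to K$ vanish.
For the following standard facts see \cite{Prest}.

\begin{fact}\label{fact:pure}
Pushouts, pullbacks and products of pure exact sequences are pure.
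The canonical map $\bigoplus_iM_i\to\varinjlim_iM_i$ onto a filtered colimit is a pure epimorphism.
If $E$ has finite length, then the modules in $\Add E$ are pure-injective, and their pure submodules are summands.
In particular, a module over an Artinian principal ideal ring $R/\mathfrak a$ is pure-injective over $R$.
\end{fact}

\paragraph{Covers.}
Let $\C$ be covering.
If $p:X\to M$ is a cover and $g\in\End_R(X)$ has image in $\ker p$, then $1-g$ is invertible.
We also use the following; see \cite[Chapter~5]{GT}.

\begin{fact}\label{fact:covers}
\leavevmode
\begin{enumerate}
\item The class $\C$ is closed under direct sums and summands.
\item Let $p:X\to M$ be a cover and $q:Y\to M$ a precover. Each $j:X\to Y$ with $qj=p$ is injective, and $Y=j(X)\oplus D$ for some $D\subseteq\ker q$.
\item \textup{(Wakamatsu's lemma.)} If $\C$ is closed under extensions and $p$ is a cover, then $\Ext^1_R(Y,\ker p)=0$ for all $Y\in\C$.
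\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:kernel}
Let $M$ be a filtered colimit of modules $M_i\in\C$, and let $p:X\to M$ be a cover with kernel $K$.
Then $p$ is a pure epimorphism, and $K$ has no nonzero pure-injective pure submodule.
If $\Hom_R(M_i,K)=0$ for all $i$, then $M\in\C$.
\end{lemma}

\begin{proof}
The pure epimorphism $\bigoplus_iM_i\to M$ factors through $p$, which gives the first assertion.
A pure-injective pure submodule of $K$ is therefore the image of an idempotent $e\in\End_R(X)$.
Since $1-e$ is invertible, $e=0$.
Under the last hypothesis the lifts $M_i\to X$ are unique, hence compatible, and they define a section of $p$.
\end{proof}

\paragraph{ZPI rings and Dedekind domains.}

\begin{fact}\label{fact:zpi}
A Noetherian ring $R$ is ZPI if and only if $\dim_{R/\m}\m/\m^2\le1$ for every maximal ideal $\m$.
\end{fact}

Indeed, the condition says that each $R_\m$ is a discrete valuation ring or an Artinian principal ideal ring.
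The minimal primes are then pairwise comaximal, and each corresponding factor of $R$ is Artinian local or Dedekind.

Let $R$ be a Dedekind domain with fraction field $Q\ne R$.
A module $V$ is \emph{cotorsion} if $\Ext^1_R(Q,V)=0$.
Divisible modules are cotorsion, and so are quotients of cotorsion modules.

\begin{fact}\label{fact:dedekind}
A module which is not torsion-free has a nonzero summand of the form $R/\p^n$ or $E(R/\p)$, with $\p$ maximal \cite{Kaplansky}.
A nonzero torsion-free cotorsion module contains a copy of $Q$ or of some completion $\widehat R_\p$ \cite[Theorem~5.3.28]{EJ}.
The modules of these four types are pure-injective and cotorsion.
\end{fact}

\paragraph{Measurable cardinals.}
The set-theoretic hypothesis is used only through the following classical fact; a proof is given in \cite[Lemma~2.3]{Zhang}.

\begin{fact}\label{fact:ulam}
If there is no uncountable measurable cardinal, then every nonprincipal ultrafilter contains a sequence $A_0\supseteq A_1\supseteq\cdots$ with empty intersection.
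\end{fact}

\section{Main construction}

By Fact~\ref{fact:zpi}, the next theorem implies Theorem A(1).
Its ring need not be Noetherian.

\begin{theorem}\label{thm:construction}
Assume that there is no uncountable measurable cardinal.
If $R$ has a maximal ideal $\m$ with $\dim_{R/\m}\m/\m^2\ge2$, then $\Mod_R$ has a covering class which is closed under products but not under colimits of countable chains.
\end{theorem}

We keep these hypotheses throughout the section.

\paragraph{Setup.}
Choose an ideal $\m^2\subseteq\mathfrak a\subseteq\m$ with $\dim\m/\mathfrak a=2$, and put $S=R/\mathfrak a$.
This is a local ring with residue field $k=R/\m$.
Its maximal ideal $\n$ has square zero and a $k$-basis $x,y$.
We do not assume that $S$ contains a field.
A covering class in $\Mod_S$ is covering in $\Mod_R$: to cover $N$, cover its submodule annihilated by $\mathfrak a$.
Products and colimits agree in the two categories, so we work over $S$.

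For an $S$-module $N$ put $\overline N=N/\n N$, and write $\bar h$ for the map induced by a homomorphism $h$.
Multiplication by $x$ and by $y$ gives two linear maps $\overline N\to\n N$.
An \emph{$r$-chain} of $N$ is a tuple $(u_0,\ldots,u_r)$ in $\overline N$ such that
\[
xu_j=yu_{j+1}\qquad(0\le j<r).
\]
Let $D_r(N)\subseteq\overline N$ be the subspace of first entries of $r$-chains.
These subspaces decrease with $r$, are preserved by homomorphisms, and commute with products.

Let $\Pi$ be a countably infinite set of monic irreducible polynomials in $k[t]$, with $t\notin\Pi$.
Let $G_\Pi$ consist of the nonempty finite products of distinct members of $\Pi$.
Inside $k(t)$ put
\[
U_\Pi=\{c/g\mid g\in G_\Pi,\ \deg c<\deg g\},\qquad
W_\Pi=U_\Pi+tU_\Pi=\{c/g\mid g\in G_\Pi,\ \deg c\le\deg g\}.
\]
Take a free $S$-module $F$ with $\overline F=U_\Pi$.
Let $V_\Pi$ be its quotient by the kernel of
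\[
\n F=\n\otimes_kU_\Pi\longrightarrow W_\Pi,\qquad x\otimes u\longmapsto u,\quad y\otimes u\longmapsto tu.
\]
Then $\overline{V_\Pi}=U_\Pi$ and $\n V_\Pi=W_\Pi$.
An $r$-chain of $V_\Pi$ has the form $(t^ru,\ldots,tu,u)$, so it vanishes if its first entry does.
If $\ord$ denotes the order of vanishing at $t=0$, then
\begin{equation}\label{eq:order}
\ord u\ge r\qquad\text{for all }u\in D_r(V_\Pi).
\end{equation}

Fix two disjoint such sets $\Pi$ and $\Pi'$, and put
\[
K=V_\Pi,\qquad M=V_{\Pi'}.
\]
Call a homomorphism $h$ \emph{negligible} if $\bar h=0$.
It then factors through a $k$-vector space, which is both pure-injective and pure-projective over $S$.
Hence
\begin{equation}\label{eq:negligible}
\text{the pushout or pullback of a pure extension along a negligible map splits.}
\end{equation}

\paragraph{The key proposition.}

\begin{lemma}\label{lem:scalars}
Every map $K\to M$ is negligible.
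Every endomorphism of $K$ is the sum of a scalar and a negligible map.
\end{lemma}

\begin{proof}
Let $h$ map $K$ to $K$ or to $M$.
Let $\psi$ be its restriction to $W_\Pi$, and put $\rho=\psi(1)$.
Linearity over $x$ and $y$ gives $\psi(u)=\bar h(u)$ and $\psi(tu)=t\psi(u)$ for $u\in U_\Pi$.
Thus $\psi(c/g)=c\,\psi(1/g)$ whenever $g\in G_\Pi$ and $\deg c\le\deg g$.
Taking $c=g$ shows that $\psi$ and $\bar h$ are multiplication by $\rho$.

If the target is $M$, then $\rho/f\in U_{\Pi'}$ has no pole at $f$, for each $f\in\Pi$.
So $\rho$ has infinitely many zeros, and $\rho=0$.
If the target is $K$, then $\rho/f$ has at most a simple pole at $f$.
So $\rho\in W_\Pi$ has no pole at any $f\in\Pi$, and $\rho\in k$.
\end{proof}

The next statement adapts the arguments of Specker and \L o\'s on slender groups.

\begin{proposition}[The key proposition]\label{prop:key}
Let $V$ be $K$ or $M$, and let $h:\prod_{i\in I}N_i\to V$ be a homomorphism of $S$-modules.
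There are a finite set $I_0\subseteq I$ and an integer $r\ge1$ such that $\bar h$ vanishes on $D_r(\prod_{i\notin I_0}N_i)$.
\end{proposition}

\begin{proof}
For $A\subseteq I$ put $N_A=\prod_{i\in A}N_i$.
Call $A$ \emph{null} if $\bar h(D_r(N_A))=0$ for some $r$.
Null sets are closed under subsets and finite unions.

\emph{We claim that a sequence $A_0\supseteq A_1\supseteq\cdots$ with empty intersection has a null member.}
Otherwise choose $z_r\in D_r(N_{A_r})$ with $\bar h(z_r)\ne0$ for every $r$.
For a rational function $w$ in lowest terms, let $\deg w$ be the larger of the degrees of its numerator and denominator.
Then $\ord w\le\deg w$ for $w\ne0$, and $\deg(w-w')\le\deg w+\deg w'$.
Choose $r_0<r_1<\cdots$ recursively so that
\[
r_{j+1}>j+\deg w_j,\qquad\text{where }w_j=\sum_{l\le j}\bar h(z_{r_l}).
\]
The sum $z=\sum_jz_{r_j}$ is finite in each coordinate; put $w=\bar h(z)$.
Its tail $\sum_{l>j}z_{r_l}$ lies in $D_{r_{j+1}}(N_I)$.
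By \eqref{eq:order}, $\ord(w-w_j)>j+\deg w_j$.
This forces $w=w_j$ for all $j\ge\deg w$, although $w_{j+1}\ne w_j$.
The claim follows.

If no cofinite subset of $I$ were null, the null sets and the finite sets would generate a proper ideal of subsets of $I$.
An ultrafilter disjoint from this ideal would be nonprincipal and would contain no null set.
This contradicts the claim and Fact~\ref{fact:ulam}.
\end{proof}

\begin{lemma}\label{lem:powers}
Every map $K^I\to M$ is negligible.
Every map $K^I\to K$ is the sum of a negligible map and a finite $S$-linear combination of the projections $\pi_i$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:scalars}, it suffices to show that a map $h$ from $K^A$ to $K$ or $M$ is negligible when $\bar h(D_r(K^A))=0$.
Such an $\bar h$ kills every entry of every $r$-chain.

Write $u\in U_\Pi$ as $c/g$ with $g\in G_\Pi$ and $\deg g\ge2r$.
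Then $c=c'+t^rc''$ with $\deg c',\deg c''<\deg g-r$.
So $u=c'/g+t^rc''/g$ is the last entry of one $r$-chain plus the first entry of another.
Working coordinatewise gives the same description of every element of $\overline{K^A}$.
Hence $\bar h=0$.
\end{proof}

\paragraph{A pure extension.}
Let $g_n$ be the product of the first $n\ge1$ members of $\Pi'$, and put $U_n=\{c/g_n\mid\deg c<\deg g_n\}$.
Choose a basis of $U_{\Pi'}$ containing a basis of each $U_n$, and lift it to $M$.
Let $M_n$ be generated by the lifts of the basis elements in $U_n$.
Then $M$ is the union of the chain of finite length modules $M_n$.
Each $M_n$ is obtained from $U_n$ by the recipe that defined $V_\Pi$, and $1\in\n M_n=U_n+tU_n$.

\begin{lemma}\label{lem:eta}
There is a nonzero class $\eta\in\Ext^1_S(M,K)$ represented by a pure exact sequence.
\end{lemma}

\begin{proof}
The telescope sequence $0\to\bigoplus_nM_n\to\bigoplus_nM_n\to M\to0$ is pure.
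Its pushouts along maps to $K$ form a subgroup of $\Ext^1_S(M,K)$ isomorphic to $\varprojlim^1\Hom_S(M_n,K)$.
This group maps onto $\varprojlim^1H_n$, where
\[
H_n=\{h(1)\mid h\in\Hom_S(M_n,K)\}\subseteq W_\Pi.
\]
The calculation in Lemma~\ref{lem:scalars} gives $\rho/g_n\in U_\Pi$ for $\rho\in H_n$.
So $\rho$ vanishes at each factor of $g_n$, and $\bigcap_nH_n=0$.
On the other hand, take $g\in G_\Pi$ with $\deg g\ge\deg g_n$.
Multiplication by $g_n/g$ maps $U_n$ into $U_\Pi$, and a lift of this map to the free modules induces a homomorphism $M_n\to K$.
Thus $0\ne g_n/g\in H_n$.

It follows that infinitely many of the spaces $H_n/H_{n+1}$ are nonzero.
Hence $\varprojlim H_1/H_n$ has uncountable dimension, whereas $H_1$ has countable dimension.
Therefore $\varprojlim^1H_n=\operatorname{coker}(H_1\to\varprojlim H_1/H_n)$ is nonzero.
\end{proof}

Fix such an $\eta$, and define
\[
T(N)=\{b^*\eta\mid b\in\Hom_S(N,M)\}\subseteq\Ext^1_S(N,K),\qquad
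\C=\{N\in\Mod_S\mid T(N)=0\}.
\]
By \eqref{eq:negligible}, $\n$ annihilates $T(N)$, so $T(N)$ is a $k$-vector space.
All pure-projective modules lie in $\C$.

\paragraph{Verification of the covering class.}
Fix a module $N$.
Choose maps $b_i:N\to M$, for $i\in I$, such that the classes $\xi_i=b_i^*\eta$ form a basis of $T(N)$.
Pull back the product of $I$ copies of $\eta$ along $(b_i):N\to M^I$.
This gives a pure extension
\[
\theta:\quad0\longrightarrow K^I\longrightarrow X\overset{p}{\longrightarrow}N\longrightarrow0,\qquad(\pi_i)_*\theta=\xi_i.
\]

\begin{proposition}\label{prop:covers}
The map $p$ is a $\C$-cover.
\end{proposition}

\begin{proof}
We first show $X\in\C$.
Let $b:X\to M$.
By Lemma~\ref{lem:powers}, $b$ maps the pure submodule $K^I$ into the pure-injective module $\n M$.
Extend this restriction to a negligible map $c:X\to M$.
Then $b-c=b'p$ for some $b':N\to M$.
Now $c^*\eta=0$ by \eqref{eq:negligible}, and $b'^*\eta$ is a combination of the $\xi_i$, all of which are killed by $p^*$.
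Hence $b^*\eta=0$.

If $u:Y\to N$ with $Y\in\C$, then $(\pi_i)_*u^*\theta=u^*\xi_i\in T(Y)=0$ for all $i$.
So $u^*\theta=0$, and $u$ lifts through $p$.

Finally let $u\in\End_S(X)$ satisfy $pu=p$, and let $\alpha$ be its restriction to $K^I$.
Then $\alpha_*\theta=\theta$.
By Lemma~\ref{lem:powers}, $\pi_i\alpha=\sum_js_{ij}\pi_j+\nu_i$, with a finite sum and $\nu_i$ negligible.
Applying this to $\theta$ and using \eqref{eq:negligible} gives $\xi_i=\sum_js_{ij}\xi_j$.
So $s_{ij}\equiv\delta_{ij}$ modulo $\n$, and $\alpha-1$ has image in $\n K^I$.
Since $\n^2=0$, we get $(\alpha-1)^2=0$.
Thus $\alpha$ is invertible, and so is $u$.
\end{proof}

\paragraph{Closure under products.}

\begin{lemma}\label{lem:bounded}
If $b:N\to M$ satisfies $\bar b(D_r(N))=0$ for some $r\ge1$, then $b^*\eta=0$.
\end{lemma}

\begin{proof}
Let $B\subseteq\overline N$ be spanned by all entries of all $r$-chains, so that $\bar b(B)=0$.
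Let $N'\subseteq N$ be generated by lifts of a basis of $B$.
Then $\overline{N'}=B$ and $N'\cap\n N=xB+yB$.
The restriction of $b$ to $N'$ is given by a linear map $B\to\n M$, so it extends to a negligible map on $N$.
After subtracting that map, we may assume that $b$ factors through $P=N/N'$.
It suffices to prove that $P$ is pure-projective.

\emph{We claim that $P$ has no nonzero $r$-chain.}
Consider
\[
\partial:B^{r+1}\longrightarrow(xB+yB)^r,\qquad(u_j)_{j\le r}\longmapsto(xu_j-yu_{j+1})_{j<r}.
\]
Fix $j<r$ and an $r$-chain $(v_0,\ldots,v_r)$ of $N$.
For $l\ge j$, the image of $(v_{l-j},\ldots,v_l,0,\ldots,0)$ is $xv_l$ in position $j$ and zero elsewhere.
For $l\le j$, the image of $(0,\ldots,0,v_l,\ldots,v_{l+r-j-1})$ is $-yv_l$ in position $j$ and zero elsewhere.
As the chain varies, these elements span $xB+yB$, so $\partial$ is onto.
Consequently, any lift to $\overline N$ of an $r$-chain of $P$ can be corrected by an element of $B^{r+1}$ to an $r$-chain of $N$.
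The latter has its entries in $B$, which proves the claim.

Lift a basis of $\overline P$ to $P$.
Its finite subsets generate submodules $Z$ whose directed union is $P$.
Each $\overline Z\to\overline P$ is injective, so no indecomposable summand $E$ of such a $Z$ has a nonzero $r$-chain.
The module $E$ is determined by the indecomposable Kronecker module $\overline E\rightrightarrows\n E$ \cite[\S~X.2]{ARS}.
Put $d=\dim\overline E$ and $e=\dim\n E$.
The $r$-chains solve $re$ linear equations in $(r+1)d$ unknowns, so $(r+1)d\le re$.
In particular $e>d$.
By Kronecker's classification \cite[\S~4.3]{Benson}, $e=d+1$ and $E$ is determined by $d$.
The inequality now gives $d\le r$, so only finitely many modules $E$ occur.
If $E_0$ is their direct sum, then $P$ is a pure quotient of a module in $\Add E_0$.
By Fact~\ref{fact:pure}, $P\in\Add E_0$.
\end{proof}

Now let $N_i\in\C$ for $i\in I$, and let $b:\prod_iN_i\to M$.
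Take $I_0$ as in Proposition~\ref{prop:key}.
The class $b^*\eta$ vanishes on each of the finitely many factors indexed by $I_0$.
It vanishes on the product of the other factors by Lemma~\ref{lem:bounded}.
Hence $b^*\eta=0$, and $\C$ is closed under products.

\paragraph{Failure of closure under filtered colimits.}
Each $M_n$ is finitely presented, so it lies in $\C$.
Their union $M$ does not, because $0\ne\eta\in T(M)$.
The proof of Theorem~\ref{thm:construction} is complete.

\section{The affirmative cases}

This section uses only ZFC.
Throughout it, $\C$ is an arbitrary covering class in $\Mod_R$.

\begin{theorem}\label{thm:zpi}
Let $R$ be a ZPI ring.
Then $\C$ is closed under filtered colimits in each of the following cases:
\begin{enumerate}
\item $R$ is a finite product of complete local rings;
\item $\C$ is closed under extensions;
\item $X^\omega\in\C$ for every $X\in\C$.
\end{enumerate}
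\end{theorem}

\paragraph{Kernels of covers.}
The following proposition holds over any ring, commutative or not.
It says that the cokernel of $\Hom_R(-,f)$ has a projective cover as a functor on $\C$.

\begin{proposition}\label{prop:cokernel}
Let $K$ be the kernel of a $\C$-cover $p:X\to M$, and let $f\in\End_R(K)$.
There is a map $q:Z\to K$ with $Z\in\C$ such that:
\begin{enumerate}
\item every map $Y\to K$ with $Y\in\C$ has the form $qg+fh$, where $g:Y\to Z$ and $h:Y\to K$;
\item if $g\in\End_R(Z)$ and $qg=fh$ for some $h:Z\to K$, then $1-g$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
Form the pushout $N=(X\oplus K)/\{(v,-fv)\mid v\in K\}$, with canonical maps $\alpha:X\to N$ and $\beta:K\to N$.
Then $\alpha|_K=\beta f$, and $\beta$ identifies $K$ with the kernel of the map $N\to M$ induced by $p$.
Take a precover $q_0:Z_0\to K$.
The map
\[
(\alpha,\beta q_0):X\oplus Z_0\longrightarrow N
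\]
is a precover: given $Y\to N$, lift its composite with $N\to M$ through $p$, and lift the remaining difference through $q_0$.

By Fact~\ref{fact:covers}, this precover has a summand $D$ in its kernel such that $(X\oplus Z_0)/D\to N$ is a cover.
Write the inclusion of $D$ as $(d_1,d_2)$ and a retraction as $(r_1,r_2)$.
The image of $d_1$ lies in $K$, so $1-d_1r_1\in\End_R(X)$ is invertible.
Therefore $r_2d_2=1-r_1d_1$ is invertible too.
Put $Z=\ker r_2$ and $q=q_0|_Z$.
Then $Z_0=d_2(D)\oplus Z$, so $X\oplus Z$ is a complement of $D$.
Hence $(\alpha,\beta q):X\oplus Z\to N$ is a cover.

For (1), let $v:Y\to K$ and write $\beta v=\alpha h+\beta qg$.
Then $ph=0$, so $h$ maps into $K$ and $v=fh+qg$.
For (2), the endomorphism $\begin{psmallmatrix}1&h\\0&1-g\end{psmallmatrix}$ of $X\oplus Z$ fixes the cover.
It is therefore invertible, and so is $1-g$.
\end{proof}

\begin{lemma}\label{lem:two}
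In Proposition~\ref{prop:cokernel}, let $a\in R$.
If $f=a$, then the elements of $1+aR$ act invertibly on $Z$.
If $f=1-a\sigma$ with $\sigma\in\End_R(K)$, then $a$ acts invertibly on $Z$.
\end{lemma}

\begin{proof}
In the first case apply (2) to the scalars $g\in aR$.
In the second case use (1) to write $\sigma q=qg+fh$.
Then $q(1-ag)=f(q+ah)$, so $ag$ is invertible by (2).
\end{proof}

\paragraph{Reduction, and the complete case.}
A covering class over a finite product of rings is the product of covering classes over the factors, and these inherit conditions (2) and (3) of Theorem~\ref{thm:zpi}.
So we may treat one factor at a time.
Let $M$ be a filtered colimit of modules in $\C$.
By Lemma~\ref{lem:kernel}, its cover gives a pure exact sequence
\[
\eta:\quad0\longrightarrow K\longrightarrow X\overset{p}{\longrightarrow}M\longrightarrow0.
\]
If $R$ is an Artinian principal ideal ring, then $K$ is pure-injective, so $K=0$ and $M\in\C$.
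For the rest of the proof of Theorem~\ref{thm:zpi}, let $R$ be a Dedekind domain with fraction field $Q\ne R$.

\begin{lemma}\label{lem:cotorsionfree}
The module $K$ is torsion-free.
Every map from a cotorsion module to a power of $K$ is zero.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:kernel} and Fact~\ref{fact:dedekind}.
If the second fails, then $K$ has a nonzero cotorsion submodule, and hence a submodule $V$ isomorphic to $Q$ or to some $\widehat R_\p$.
The submodule $V'=K\cap QV$ is pure in $K$.
In the first case $V'=V$.
In the second, $V'/V$ is a submodule of $QV/V\cong E(R/\p)$, so $V'$ is $QV$ or $\p^{-n}V\cong\widehat R_\p$ for some $n$.
In all cases $V'$ is pure-injective, contrary to Lemma~\ref{lem:kernel}.
\end{proof}

A complete discrete valuation ring is cotorsion as a module over itself, so in that case $K=0$.
This proves Theorem~\ref{thm:zpi}(1).

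\paragraph{Classes closed under extensions.}
Suppose that $\C$ is closed under extensions, and let $0\ne a\in R$.
The module $K/aK$ is pure-injective by Fact~\ref{fact:pure}, so $\eta$ maps to zero in $\Ext^1_R(M,K/aK)$.
As $K$ is torsion-free, $\eta=a\eta'$ for some $\eta'\in\Ext^1_R(M,K)$.
Wakamatsu's lemma gives $\Ext^1_R(X,K)=0$, so $\eta'=\alpha_*\eta$ with $\alpha\in\End_R(K)$.
Thus $(a\alpha)_*\eta=\eta$, which means that $a\alpha$ extends to some $u\in\End_R(X)$ with $pu=p$.
Then $u$ and $a\alpha$ are invertible, and $K=aK$.
So $K$ is divisible, and it vanishes by Lemma~\ref{lem:cotorsionfree}.
This proves Theorem~\ref{thm:zpi}(2).

\paragraph{Classes closed under countable powers.}
Suppose now that $X^\omega\in\C$.
Then $p^\omega:X^\omega\to M^\omega$ is a precover.

\begin{lemma}\label{lem:split}
There is a decomposition $X^\omega=X'\oplus D$ such that $X^{(\omega)}\subseteq X'$, $D\subseteq K^\omega$, and $p^\omega|_{X'}$ is a cover.
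\end{lemma}

\begin{proof}
Let $p':X'\to M^\omega$ be a cover, and let $\varepsilon_n$ and $\pi_n$ be the coordinate inclusions and projections of $M^\omega$.
We construct $i_n:X\to X'$ and $r_n:X'\to X$ with
\[
p'i_n=\varepsilon_np,\qquad pr_n=\pi_np',\qquad r_mi_n=\delta_{mn}1_X.
\]
Given these maps for indices below $n$, let $e$ be the idempotent $1-\sum_{m<n}i_mr_m$.
Choose $i$ and $r$ with $p'i=\varepsilon_np$ and $pr=\pi_np'$.
The endomorphism $u=rei$ satisfies $pu=p$, so it is invertible.
The maps $i_n=ei$ and $r_n=u^{-1}re$ have the required properties.

Now $j=(r_n):X'\to X^\omega$ satisfies $p^\omega j=p'$, and $ji_n$ is the $n$th coordinate inclusion.
Apply Fact~\ref{fact:covers}(2) and identify $X'$ with $j(X')$.
\end{proof}

Fix a nonzero nonunit $a\in R$, and put $R'=(1+aR)^{-1}R$.
Every nonzero prime of $R$ contains $a$ or meets $1+aR$, so $R'[a^{-1}]=Q$.
The telescope resolution of $R'[a^{-1}]$ shows that an $R'$-module $V$ is cotorsion over $R$ exactly when
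\begin{equation}\label{eq:shift}
V^\omega\longrightarrow V^\omega,\qquad(v_n)_n\longmapsto(v_n-av_{n+1})_n
\end{equation}
is surjective.
This always holds for $V=A^\omega/A^{(\omega)}$ with $A$ an $R'$-module.
Indeed, given $w_n=(w_{n,j})_j\in A^\omega$, put $v_{n,j}=\sum_{n\le l\le j}a^{l-n}w_{l,j}$; then $v_{n,j}-av_{n+1,j}=w_{n,j}$ for all $j\ge n$.

\begin{lemma}\label{lem:local}
If $Y\in\C$ is an $R'$-module, then $\Hom_R(Y,K)=0$.
\end{lemma}

\begin{proof}
The functor $H=\Hom_R(Y,-)$ takes values in $R'$-modules.
Put $G=H(K)$.
Both $G$ and $G^\omega$ embed in powers of $K$, so by Lemma~\ref{lem:cotorsionfree} they receive no nonzero map from a cotorsion module.

Take the decomposition of Lemma~\ref{lem:split}.
Then $K^\omega=K'\oplus D$, where $K'$ is the kernel of the cover $X'\to M^\omega$.
The submodule $H(D)\subseteq G^\omega$ is a quotient of $H(X)^\omega/H(X)^{(\omega)}$.
It is therefore cotorsion, hence zero.
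So $H(K')=G^\omega$.

Let $\sigma\in\End_R(K')$ be the shift $(v_n)\mapsto(v_{n+1})$ followed by the projection of $K^\omega$ onto $K'$.
Then $H(\sigma)$ is the shift of $G^\omega$.
Apply Proposition~\ref{prop:cokernel} to $K'$ and $f=1-a\sigma$, obtaining $q:Z\to K'$.
By Lemma~\ref{lem:two}, $a$ is invertible on $Z$.
Thus $H(Z)$ is a vector space over $R'[a^{-1}]=Q$, and $H(q)=0$.
Part (1) of the proposition now says that $H(f)$ is surjective.
But $H(f)$ is the map \eqref{eq:shift} for $G$.
So $G$ is cotorsion, and $G=0$.
\end{proof}

Apply Proposition~\ref{prop:cokernel} once more, to $K$ and $f=a$.
By Lemma~\ref{lem:two}, the resulting $Z$ is an $R'$-module, so $q=0$ by Lemma~\ref{lem:local}.
Hence $\Hom_R(Y,K)=a\Hom_R(Y,K)$ for every $Y\in\C$.
Since $a$ was arbitrary, $\Hom_R(Y,K)$ is a divisible submodule of a power of $K$, and it vanishes by Lemma~\ref{lem:cotorsionfree}.
Lemma~\ref{lem:kernel} gives $M\in\C$.
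This proves Theorem~\ref{thm:zpi}(3), and with it Theorem A.

\paragraph{Resolving classes over regular rings.}
For a prime $\p$ with residue field $\kappa(\p)$, put
\[
\depth_\p N=\inf\{j\mid\Ext^j_{R_\p}(\kappa(\p),N_\p)\ne0\}.
\]
The use of minimal injective resolutions below follows the approach to cotilting classes in \cite{APST}.

\begin{theorem}\label{thm:regular}
Let $R$ be a regular Noetherian ring and let $\C$ be resolving and covering.
Put $\varphi(\p)=\min\{\depth_\p Y\mid Y\in\C\}$.
Then
\[
\C=\{N\mid\depth_\p N\ge\varphi(\p)\text{ for all }\p\in\Spec R\}.
\]
In particular, $\C$ is closed under filtered colimits.
\end{theorem}

\begin{proof}
\emph{We claim that $Y_\p\in\C$ for all $Y\in\C$.}
Let $X\to Y_\p$ be a cover, and let $s\notin\p$.
Lift multiplication by $s^{-1}$ to $u\in\End_R(X)$.
Then $su$ fixes the cover, so $s$ is invertible on $X$.
A lift of $Y\to Y_\p$ to $X$ therefore extends to a section of the cover.
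The claim follows.

Let $N$ satisfy the depth inequalities.
Its cover is surjective because $R\in\C$; let $K$ be the kernel.
It suffices to show $\Ext^1_R(N,K)=0$.
Wakamatsu's lemma and dimension shifting give $\Ext^i_R(Y,K)=0$ for all $Y\in\C$ and $i>0$.

Fix $\p$ and choose $Y\in\C$ with $\depth_\p Y=\varphi(\p)$; note that $\varphi(\p)\le\height\p$.
Since $R_\p$ is regular, $A=\mathbf R\!\Hom_{R_\p}(\kappa(\p),Y_\p)$ is represented by a Koszul complex in degrees $0,\ldots,\height\p$, whose terms are finite sums of copies of $Y_\p$.
By the claim, $\Hom_{D(R)}(A,K[i])=0$ for $i>0$.
But $A$ is also represented by a complex of $\kappa(\p)$-vector spaces, so it has $\kappa(\p)[-\varphi(\p)]$ as a summand.
Hence $\Ext^i_R(\kappa(\p),K)=0$ for $i>\varphi(\p)$.
As $E(R/\p)$ is filtered by copies of $\kappa(\p)$, Eklof's lemma \cite[Lemma~6.2]{GT} gives
\begin{equation}\label{eq:injective}
\Ext^i_R(E(R/\p),K)=0\qquad(i>\varphi(\p)).
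\end{equation}

Let $E$ be a minimal injective resolution of $N$.
By the formula for Bass numbers, $E(R/\p)$ occurs in $E^j$ only if $\varphi(\p)\le j\le\height\p$.
Since $R$ is Noetherian, its primes can be well-ordered as $(\p_\alpha)$ so that $\p_\beta\supsetneq\p_\alpha$ implies $\beta<\alpha$.
Let $E_\alpha\subseteq E$ be the subcomplex of elements supported in $\{\p_\beta\mid\beta<\alpha\}$.
These subcomplexes form a continuous chain with union $E$.
The complex $E_{\alpha+1}/E_\alpha$ is bounded, lies in degrees at least $\varphi(\p_\alpha)$, and has sums of copies of $E(R/\p_\alpha)$ as its terms.

Let $J$ be an injective resolution of $K$.
By \eqref{eq:injective}, every chain map $E_{\alpha+1}/E_\alpha\to J[1]$ is null-homotopic.
Given a chain map $E\to J[1]$, a null-homotopy on $E_\alpha$ thus extends to $E_{\alpha+1}$: extend it as a graded map by injectivity, and correct it by a homotopy on the quotient.
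Taking unions at limit stages gives a null-homotopy on $E$.
So $\Ext^1_R(N,K)=0$, and $N\in\C$.

The last assertion holds because the functors $\Ext^j_{R_\p}(\kappa(\p),(-)_\p)$ commute with filtered colimits.
\end{proof}

\begin{thebibliography}{AP\v ST14}
\raggedright

\bibitem[AP\v ST14]{APST}
L.~Angeleri H\"ugel, D.~Posp\'i\v sil, J.~\v S\v tov\'i\v cek and J.~Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3487--3517.

\bibitem[A\v ST18]{AHT}
L.~Angeleri H\"ugel, J.~\v Saroch and J.~Trlifaj, \emph{Approximations and Mittag-Leffler conditions---the applications}, Israel J. Math. \textbf{226} (2018), 757--780.

\bibitem[ARS95]{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem[B\v S23]{BS}
S.~Bazzoni and J.~\v Saroch, \emph{Enochs conjecture for cotorsion pairs and more}, arXiv:2303.08471 (2023).

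\bibitem[Ben91]{Benson}
D.~J.~Benson, \emph{Representations and Cohomology I}, Cambridge University Press, 1991.

\bibitem[ET00]{ET}
P.~C.~Eklof and J.~Trlifaj, \emph{Covers induced by Ext}, J. Algebra \textbf{231} (2000), 640--651.

\bibitem[Eno81]{Enochs81}
E.~E.~Enochs, \emph{Injective and flat covers, envelopes and resolvents}, Israel J. Math. \textbf{39} (1981), 189--209.

\bibitem[EJ11]{EJ}
E.~E.~Enochs and O.~M.~G.~Jenda, \emph{Relative Homological Algebra, Volume 1}, second edition, De Gruyter, 2011.

\bibitem[GT12]{GT}
R.~G\"obel and J.~Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules, Volume 1}, second edition, De Gruyter, 2012.

\bibitem[HHL24]{HHL}
D.~Herbera, M.~Hrbek and G.~Le Gros, \emph{Cotorsion pairs and Tor-pairs over commutative noetherian rings}, arXiv:2411.04514 (2024).

\bibitem[Kap52]{Kaplansky}
I.~Kaplansky, \emph{Modules over Dedekind rings and valuation rings}, Trans. Amer. Math. Soc. \textbf{72} (1952), 327--340.

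\bibitem[Pre09]{Prest}
M.~Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press, 2009.

\bibitem[Rin79]{Ringel}
C.~M.~Ringel, \emph{Infinite dimensional representations of finite dimensional hereditary algebras}, Symposia Math. \textbf{23} (1979), 321--412.

\bibitem[Sco61]{Scott}
D.~Scott, \emph{Measurable cardinals and constructible sets}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{9} (1961), 521--524.

\bibitem[Zha26]{Zhang}
C.~Zhang, \emph{A counterexample to Enochs' conjecture under $V=L$}, arXiv:2609.25495 (2026).

\end{thebibliography}
\end{document}
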